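# A short proof that the Rudin–Shapiro function is equidistributed along irreducible polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mérai proved that the Rudin–Shapiro function is equidistributed on the monic irreducible polynomials of degree $n$ over $\mathbb F_q$, for odd $q$. We give a short, elementary and self-contained proof. It works in every characteristic and gives the error exponent $5/6$, where the best previous exponent was $19/20$. A second short argument, which uses Weil's theorem, gives the exponent $3/4$.

## 1. Introduction

Let $\mathcal M_n$ be the set of monic polynomials of degree $n$ in $\mathbb F_q[t]$, and let $\mathcal P_n$ be the subset of irreducible ones. For $n\ge2$, $f=t^n+f_{n-1}t^{n-1}+\dots+f_0$ and $\gamma\in\mathbb F_q$, put
$$
R(f)=\sum_{i=1}^{n-1}f_if_{i-1},\qquad \mathcal R_n(\gamma)=\{f\in\mathcal P_n: R(f)=\gamma\}.
$$

### Previous results

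Mauduit and Rivat [4] proved that the classical Rudin–Shapiro sequence is equidistributed along the primes. Mérai [5] proved the polynomial analogue: for odd $q$, $n\ge3$ and $0<\delta<1/38$,
$$
\#\mathcal R_n(\gamma)=\frac{q^{n-1}}n+O_\delta\bigl(n^{3/2}q^{(37/38+\delta)n+11/5}\bigr). \tag{1}
$$
He left even $q$ as an open problem.

Cheng [2], who quotes Mérai's theorem with the exponent $27/28$, obtained the error term $O(q^{19n/20+o(n)})$ for fixed odd $q$. Cheng's theorem also covers general banded quadratic forms with an arbitrary linear term, which we do not consider here.

### What is new

**Theorem 1.** *For every prime power $q$, every $n\ge2$ and every $\gamma\in\mathbb F_q$,*
$$
\#\mathcal R_n(\gamma)=\frac{q^{n-1}}n+O\bigl(n\,q^{5n/6+1}\bigr),
$$
*with an absolute implied constant.*

Since $n\le n^{3/2}$, $5/6<37/38$ and $1<11/5$, this contains (1), including its uniformity in $q$. It also settles the case of even $q$. The whole proof is in Section 2. It uses only basic facts about $\mathbb F_q[t]$, orthogonality of characters and the Cauchy–Schwarz inequality.

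The proofs in [5] and [2] combine Vaughan's identity with lower bounds for the ranks of Toeplitz quadratic forms. Their estimate for bilinear sums over products $gh$ gives nothing when $g$ and $h$ both have degree near $n/2$. They must therefore estimate sums over the multiples of $g$ for $\deg g$ far beyond $n/2$. This takes three separate ranges and an averaged analysis of the forms of small rank.

Our observation is that, apart from a harmless term, $R(gh)$ is a *bilinear* function of the two norms $g(t)g(1/t)$ and $h(t)h(1/t)$. The norm maps $\mathcal M_k$ almost injectively into a vector space of dimension only $k+1$. So if we use the norms as the variables, one application of Parseval's identity bounds the bilinear sum, and the bound is strongest when the two degrees are equal. We need no rank estimates, quadratic Gauss sums, exceptional sets or divisor bounds.

Section 3 is a supplement and is not needed for Theorem 1. It combines the norm with the Riemann hypothesis for function fields to give a sharper result.

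**Theorem 2.** *For all $q,n,\gamma$ as in Theorem 1,*
$$
\Bigl|\#\mathcal R_n(\gamma)-\frac{q^{n-1}}n\Bigr|\le 3q^{3n/4+1}.
$$

### Credit for the ingredients

The link between $R$ and the norm, and the gcd argument in Lemma 4, come from Mérai [5, §4.2]. Cheng [2] embeds the norms in the space of all reciprocal polynomials in order to average ranks. Lemma 3 rests on the analogue of the classical flatness of the Rudin–Shapiro polynomials. The inequality in Lemma 5 is Vinogradov's classical bilinear bound, and (5) is Vaughan's identity [7]. All of these are proved below in the form needed. The character expansion in Section 3 is a standard device, used for linear phases in [1, §4].

## 2. Proof of Theorem 1

### 2.1. Reduction to an exponential sum

For monic $f$, let $\Lambda(f)=\deg P$ if $f$ is a positive power of a monic irreducible $P$, and let $\Lambda(f)=0$ otherwise. Comparing degrees in the factorisation of $t^{q^n}-t$ gives
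$$
\sum_{f\in\mathcal M_n}\Lambda(f)=\sum_{d\mid n}d\,\#\mathcal P_d=q^n .
$$
In particular $d\,\#\mathcal P_d\le q^d$ for all $d$. So the reducible $f$ contribute at most $\sum_{d\le n/2}q^d\le2q^{n/2}$ to this sum.

For an additive character $\psi$ of $\mathbb F_q$, put
$$
S(\psi)=\sum_{f\in\mathcal M_n}\Lambda(f)\,\psi(R(f)).
$$
By orthogonality, the sum of $\Lambda(f)$ over the $f\in\mathcal M_n$ with $R(f)=\gamma$ equals $q^{-1}\sum_\psi\psi(-\gamma)S(\psi)$. The trivial character contributes $q^{n-1}$. Hence
$$
\Bigl|\#\mathcal R_n(\gamma)-\frac{q^{n-1}}n\Bigr|\le\frac1n\Bigl(\max_{\psi\ne1}|S(\psi)|+2q^{n/2}\Bigr). \tag{2}
$$
From now on, fix a nontrivial $\psi$ and write $w(f)=\psi(R(f))$. It suffices to show that $S(\psi)=O(n^2q^{5n/6+1})$.

### 2.2. Sums over multiples

**Lemma 3.** *If $g\in\mathcal M_k$ with $0\le k\le n$, then*
$$
\Bigl|\sum_{h\in\mathcal M_{n-k}}w(gh)\Bigr|\le q^{(n+1)/2}.
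$$

*Proof.* For $f\in\mathcal M_n$, let $r(f)\in\mathbb F_q^k$ be the coefficient vector of the remainder of $f$ modulo $g$. It is an affine function of $f_0,\dots,f_{n-1}$. The indicator of $g\mid f$ is the average of $\psi(\xi\cdot r(f))$ over $\xi\in\mathbb F_q^k$. So it suffices to prove that, for all $a_0,\dots,a_{n-1}\in\mathbb F_q$,
$$
\Bigl|\sum_{f_0,\dots,f_{n-1}\in\mathbb F_q}\psi\Bigl(f_0f_1+\dots+f_{n-2}f_{n-1}+\sum_{i=0}^{n-1}a_if_i\Bigr)\Bigr|\le q^{\lceil n/2\rceil}.
$$
Fix the variables of odd index, and sum over the $\lceil n/2\rceil$ variables of even index. The result is zero unless $f_{i-1}+f_{i+1}+a_i=0$ for every even $i\in[0,n-1]$, where terms with index outside $[0,n-1]$ are omitted. These equations determine $f_1,f_3,\dots$ in turn. Thus at most one choice of the variables of odd index contributes, and its contribution has modulus $q^{\lceil n/2\rceil}$. ∎

### 2.3. Bilinear sums

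For $f\in\mathcal M_k$, set $f_k=1$, and $f_i=0$ for $i\notin[0,k]$. Define
$$
\sigma(f)=f_{k-1},\qquad N(f)=f(t)f(1/t)=\sum_{j\in\mathbb Z}c_j(f)\,t^j .
$$
Then $c_j(f)=\sum_if_if_{i-j}=c_{-j}(f)$, and $c_j(f)=0$ for $|j|>k$. For monic $g,h$ and for $f\in\mathcal M_n$, the definitions give
$$
N(gh)=N(g)N(h),\qquad \sigma(gh)=\sigma(g)+\sigma(h),\qquad R(f)=c_1(f)-\sigma(f). \tag{3}
$$

**Lemma 4.** *At most $(k+1)q^k$ pairs $(g,g')\in\mathcal M_k^2$ satisfy $N(g)=N(g')$.*

*Proof.* Write such a pair as $g=da$, $g'=db$, where $d$ is monic and $a,b\in\mathcal M_r$ are coprime. Then $N(a)=N(b)$, so
$$
a(t)\cdot t^ra(1/t)=b(t)\cdot t^rb(1/t).
$$
Hence $b$ divides $t^ra(1/t)$, which is a nonzero polynomial of degree at most $r$. As $b$ is monic of degree $r$, it is determined by $a$. For each $r\in\{0,\dots,k\}$ there are $q^k$ choices of $(d,a)$. ∎

**Lemma 5.** *Let $k+l=n$, and let $\alpha,\beta$ be complex functions of modulus at most $1$. Then*
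$$
\Bigl|\sum_{g\in\mathcal M_k}\sum_{h\in\mathcal M_l}\alpha(g)\beta(h)\,w(gh)\Bigr|\le n\,q^{\,n+1-\min(k,l)/2}.
$$

*Proof.* Call the double sum $T$. By symmetry we may assume $k\le l$. Taking the coefficient of $t$ in $N(g)N(h)$ and using $c_{-j}=c_j$, we get
$$
c_1(gh)=c_1(g)c_0(h)+\sum_{j=1}^{l+1}\bigl(c_{j-1}(g)+c_{j+1}(g)\bigr)c_j(h)=x(g)\cdot y(h), \tag{4}
$$
where $x(g),y(h)\in\mathbb F_q^{l+2}$ are the vectors
$$
\begin{aligned}
x(g)&=\bigl(c_1(g),\ c_0(g)+c_2(g),\ \dots,\ c_l(g)+c_{l+2}(g)\bigr),\\
y(h)&=\bigl(c_0(h),\ c_1(h),\ \dots,\ c_{l+1}(h)\bigr).
\end{aligned}
$$
Clearly $y(h)$ determines $N(h)$. Also $x(g)$ determines $N(g)$: since $c_{l+1}(g)=c_{l+2}(g)=0$, reading $x(g)$ from right to left yields $c_l(g),c_{l-1}(g),\dots,c_0(g)$ in turn.

For $x,y\in\mathbb F_q^{l+2}$, put
$$
A(x)=\sum_{g:\,x(g)=x}\alpha(g)\psi(-\sigma(g)),\qquad
B(y)=\sum_{h:\,y(h)=y}\beta(h)\psi(-\sigma(h)).
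$$
Expanding the squares and applying Lemma 4 gives
$$
\sum_x|A(x)|^2\le(k+1)q^k,\qquad \sum_y|B(y)|^2\le(l+1)q^l .
$$
By (3) and (4), $T=\sum_{x,y}A(x)B(y)\psi(x\cdot y)$. By Cauchy–Schwarz and Parseval,
$$
\begin{aligned}
|T|^2&\le\sum_x|A(x)|^2\cdot\sum_x\Bigl|\sum_yB(y)\psi(x\cdot y)\Bigr|^2\\
&=q^{l+2}\sum_x|A(x)|^2\sum_y|B(y)|^2\ \le\ (k+1)(l+1)\,q^{2n+2-k}.
\end{aligned}
$$
Finally, $(k+1)(l+1)\le(n/2+1)^2\le n^2$. ∎

### 2.4. Conclusion

Let $*$ denote Dirichlet convolution on monic polynomials, and let $\mu$ be the Möbius function. Thus $\mu*1$ is the identity for $*$, and $\Lambda*1=\deg$.

Write $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$. Here the index $1$ denotes the restriction to degrees at most $n/3$, and the index $2$ the restriction to degrees greater than $n/3$. From $\Lambda_2=\mu*(\Lambda_2*1)$ and $\Lambda_2*1=\deg-\Lambda_1*1$ we obtain
$$
\Lambda_2=\mu_1*\deg\;-\;(\mu_1*\Lambda_1)*1\;+\;\mu_2*(\Lambda_2*1). \tag{5}
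$$
On $\mathcal M_n$ the left side equals $\Lambda$. Both bracketed functions are bounded in modulus by $\Lambda*1=\deg$.

Multiply (5) by $w$ and sum over $\mathcal M_n$. Split each of the three terms according to the degree $k$ of its first factor. Each resulting piece has the form
$$
n\sum_{g\in\mathcal M_k}\sum_{h\in\mathcal M_{n-k}}\alpha(g)\beta(h)\,w(gh),\qquad |\alpha|,|\beta|\le1 .
$$

- For $k\le n/3$, only the first two terms occur. In both, $\beta$ is constant, so Lemma 3 applies to each of the $q^k$ polynomials $g$.
- For $n/3<k\le2n/3$, only the last two terms occur, and we use Lemma 5.
- For $k>2n/3$, nothing occurs. Indeed, $\mu_1*\Lambda_1$ vanishes in degrees above $2n/3$, and $\Lambda_2*1$ vanishes in degrees at most $n/3$.

Summing the geometric series, with $q\ge2$, we get
$$
|S(\psi)|\le2n\sum_{0\le k\le n/3}q^{k+(n+1)/2}+2n^2\sum_{n/3<k\le2n/3}q^{\,n+1-\min(k,n-k)/2}=O\bigl(n^2q^{5n/6+1}\bigr),
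$$
with an absolute constant. By (2), this proves Theorem 1, and hence Mérai's theorem (1). ∎

## 3. Supplement: proof of Theorem 2

From Section 2 we use only (2) and (3). We also use the following standard case of the Riemann hypothesis for function fields.

**Weil's bound for Hayes characters.** *Let $Q\in\mathcal M_m$. Let $\lambda$ be a completely multiplicative complex function on monic polynomials such that:*

- *$\lambda(f)$ depends only on $\sigma(f)$ and on $f\bmod Q$;*
- *$\lambda(f)=0$ exactly when $\gcd(f,Q)\ne1$;*
- *$\lambda$ takes a value other than $0$ and $1$.*

*Then for every $n\ge1$,*
$$
\Bigl|\sum_{f\in\mathcal M_n}\Lambda(f)\lambda(f)\Bigr|\le m\,q^{n/2}. \tag{6}
$$

Indeed, the $L$-function of $\lambda$ is a polynomial of degree at most $m$ [3, Lemma 8.2]. Its inverse roots have modulus at most $q^{1/2}$ [8, 6], and the sum in (6) is minus the sum of their $n$th powers. See [1, §§2.2 and 3] for this formulation.

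*Proof of Theorem 2.* Take $m=n+2$ and $Q=t^m-1$. Write the elements of the ring $\mathbb F_q[t]/(Q)$ as $z=\sum_{j\bmod m}z_jt^j$. The substitution $t\mapsto t^{-1}$ is an automorphism of this ring. Let $G$ be the group of units that it fixes. A fixed element satisfies $z_j=z_{-j}$, so
$$
|G|\le q^{\lfloor m/2\rfloor+1}\le q^{n/2+2}.
$$
Expand the function $z\mapsto\psi(z_1)$ on $G$ in the characters $\chi$ of $G$:
$$
\psi(z_1)=\sum_\chi a_\chi\,\chi(z).
$$
Parseval's identity gives $\sum_\chi|a_\chi|^2=1$. Hence $\sum_\chi|a_\chi|\le|G|^{1/2}\le q^{n/4+1}$.

If $f$ is monic and coprime to $Q$, then $N(f)\bmod Q$ lies in $G$. For such $f$ put
$$
\lambda_\chi(f)=\psi(-\sigma(f))\,\chi\bigl(N(f)\bmod Q\bigr),
$$
and put $\lambda_\chi(f)=0$ for all other monic $f$. By (3), $\lambda_\chi$ is completely multiplicative, and it satisfies the first two conditions above by construction. It satisfies the third because
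$$
\lambda_\chi\bigl((t+b)Q+1\bigr)=\psi(-b)\qquad\text{for all }b\in\mathbb F_q .
$$
So (6) applies to every $\lambda_\chi$, even when $\chi$ is trivial.

Now let $f\in\mathcal M_n$. The only integer $j\in[-n,n]$ with $j\equiv1\pmod m$ is $j=1$. Therefore $z=N(f)\bmod Q$ has $z_1=c_1(f)$. By (3),
$$
w(f)=\sum_\chi a_\chi\lambda_\chi(f)\qquad\text{whenever }\gcd(f,Q)=1 .
$$
The remaining $f\in\mathcal M_n$ have total $\Lambda$-weight at most $\sum_{P\mid Q}\deg P\le m$, the sum being over monic irreducible $P$. Hence (6) gives
$$
|S(\psi)|\le m\,q^{3n/4+1}+m.
$$
Since $m\le2n$, the right side of (2) is at most $2q^{3n/4+1}+2+q^{n/2}\le3q^{3n/4+1}$. ∎
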